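# A short proof of the isomorphism theorem for crossed products by an arbitrary endomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwaśniewski and Lebedev proved that a covariant representation of an endomorphism of a unital C\*-algebra, if it has property (∗), generates a C\*-algebra that depends only on the associated ideal. We prove this in half a page from two textbook facts. The proof uses no matrix calculus, coefficient algebras, spectral-radius formula, Hilbert modules or Fell bundles. We also give complete proofs of the accompanying existence theorem and faithfulness criterion.

## 1. Introduction

Let $A$ be a unital C\*-algebra and $\delta:A\to A$ a \*-endomorphism, not necessarily unital or injective. Ideals are closed and two-sided.

Following [KL07], a *covariant representation* $(\pi,U)$ consists of a faithful unital representation $\pi:A\to B(H)$ and a partial isometry $U\in B(H)$ such that
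$$U\pi(a)U^*=\pi(\delta(a))\quad(a\in A),\qquad U^*U\in\pi(A)'.$$
It is *associated with* the ideal $\{a\in A: U^*U\pi(a)=\pi(a)\}$. It has *property* (∗) if, for all finite sums with $a_{mn}\in\delta^m(1)A\delta^n(1)$,
$$\Big\|\sum_n U^{*n}\pi(a_{nn})U^n\Big\|\le\Big\|\sum_{m,n}U^{*m}\pi(a_{mn})U^n\Big\|.$$

**Theorem 1** (Kwaśniewski–Lebedev). *Let $J$ be an ideal of $A$ with $J\cap\ker\delta=0$.*

**(a) Isomorphism Theorem.** *If $(\pi_1,U_1)$ and $(\pi_2,U_2)$ are covariant representations associated with $J$ and both have property (∗), then $\pi_1(a)\mapsto\pi_2(a)$, $U_1\mapsto U_2$ extends to an isomorphism $C^*(\pi_1(A),U_1)\to C^*(\pi_2(A),U_2)$.*

**(b) Existence.** *There is a covariant representation associated with $J$ that has property (∗).*

**(c) Faithfulness criterion.** *Every covariant representation $(\pi,U)$ associated with $J$ induces an epimorphism from the crossed product $C^*(A,\delta,J)$ onto $C^*(\pi(A),U)$. This is an isomorphism if and only if $(\pi,U)$ has property (∗).*

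These parts contain Theorems 5.1, 1.6 and 5.4 of [KL07], respectively. The definition of $C^*(A,\delta,J)$ is recalled in §5.

### Earlier proofs

We know of two routes to (a).

*The original route.* The paper [KL07] develops a matrix calculus and computes the norm in degree zero from a canonical form due to Kwaśniewski [Kw07]. It then invokes the Lebedev–Odzijewicz isomorphism theorem for coefficient algebras [LO04]. That theorem rests on the formula $\|x\|=\lim_k\|\mathcal N_0((xx^*)^{2k})\|^{1/4k}$, where $\mathcal N_0$ is the zeroth Fourier coefficient. The journal version [KL13] keeps the matrix calculus and adds a short direct proof of existence.

*The Cuntz–Pimsner route.* As Solel observed (see [KL13]), the crossed product is a relative Cuntz–Pimsner algebra, so Katsura's gauge-invariant uniqueness theorem [Kat04, Kat07] is available. The shortest proof of that theorem we know is due to Kakariadis [Kak16]; see also Frei [Fr23]. It assumes a gauge action, however, and (∗) is only an inequality. The action is supplied by Raeburn's theorem [Ra18], which is proved from Exel's theory of amenable Fell bundles [Ex97].

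### What is new

The contribution is the proof. We obtain (a) from a direct inequality between two representations (Theorem 2), without first constructing a crossed product or a gauge action.

| Task | Original route | Cuntz–Pimsner route | Here |
|---|---|---|---|
| Degree zero | Canonical form, using all projections $U^{*n}U^n$ | Closedness of the cores, approximate units, induction, inductive limit | Induction on the two-block identity (3) |
| All degrees | Coefficient algebras, norm estimates for sums, spectral-radius formula | Amenability of Fell bundles, gauge action, faithful expectation | Closure of the joint range of two homomorphisms |

For (c) we also replace the computations of the matrix calculus by one observation: $(1-\Lambda)^{-1}$ turns the convolution of [KL07] into ordinary matrix multiplication.

Several ingredients have precedents. Shortening a degree-zero element by compression appears in [LO04, §3] and drives the kernel argument of [Kak16]. Unrolling (3) gives the norm formula of [Kw07, KL07]. Replacing $U$ by $zU$ and averaging over the circle is standard. The Fock-space quotient in §4 is that of [KL13, §1.2] (compare [Kat04, §4]), and is included for completeness.

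We use two textbook facts. Here $d$ denotes distance, and integrals over $\mathbb T$ use normalized Haar measure.

**(F1)** A \*-homomorphism $\varphi$ between C\*-algebras satisfies $\|\varphi(a)\|=d(a,\ker\varphi)$. In particular it is contractive, and it is isometric if it is injective.

**(F2)** If $f$ is a continuous function from $\mathbb T$ to a C\*-algebra and $\int f^*f=0$, then $f=0$. (Apply states.)

## 2. Notation

Let $P$ be the universal \*-algebra generated by $A$ and an element $u$, with the same unit as $A$, subject to
$$ua=\delta(a)u\quad(a\in A),\qquad uu^*=\delta(1).\tag{1}$$
No norm or completion is involved. Put $q=1-u^*u$ and $p_n=\delta^n(1)$. The relations and their adjoints give
$$uu^*u=u,\qquad uau^*=\delta(a),\qquad u^*ua=u^*\delta(a)u=au^*u.$$
Thus $q$ is a projection commuting with $A$, and $uq=0=qu^*$.

By (1), every word reduces to the form $u^{*m}au^n$. Since $u^n=p_nu^n$, we may take $a\in p_mAp_n$. The relations are homogeneous for $\deg u=1$, $\deg u^*=-1$ and $\deg A=0$, so $P$ is $\mathbb Z$-graded. Write $x_k$ for the component of $x$ of degree $k$.

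A *representation* is a \*-homomorphism $\rho$ from $P$ to a C\*-algebra. Let $C^*(\rho)$ be the closure of its range, and let $J_\rho$ be the kernel of the \*-homomorphism $a\mapsto\rho(qa)$ on $A$. Say that $\rho$ has *type $J$* if it is injective on $A$ and $J_\rho=J$.

A covariant representation satisfies (1), because $U\pi(a)=U\pi(a)U^*U=\pi(\delta(a))U$. Conversely, we have just seen that (1) implies the covariance relations. So the covariant representations associated with $J$ are exactly the unital Hilbert space representations of $P$ of type $J$. Property (∗) reads
$$\|\rho(x_0)\|\le\|\rho(x)\|\qquad(x\in P).\tag{$*$}$$

Finally, each representation $\sigma$ gives a representation $\hat\sigma:P\to C(\mathbb T,C^*(\sigma))$, with
$$\hat\sigma(x)(z)=\sum_k z^k\sigma(x_k),\qquad \hat\sigma(x)(1)=\sigma(x),\qquad \int\hat\sigma(x)=\sigma(x_0).\tag{2}$$

## 3. Proof of the Isomorphism Theorem

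**Theorem 2.** *Let $\rho$ and $\sigma$ be representations. Suppose that $\rho$ is injective on $A$, that $\rho$ has property (∗), and that $J_\rho\subseteq J_\sigma$. Then $\|\sigma(x)\|\le\|\rho(x)\|$ for all $x\in P$.*

**Proof.** *Step 1: degree zero.* If $x=a+u^*yu$ with $a\in A$ and $y\in P$, then $qx=xq=qa$. So in any representation $\tau$, the element $\tau(x)$ is block diagonal with respect to $\tau(q)$ and $\tau(u^*u)$. Conjugation by the partial isometry $\tau(u)$ carries the second block isometrically to $\tau(uxu^*)$. Hence
$$\|\tau(x)\|=\max\{\|\tau(qa)\|,\ \|\tau(uxu^*)\|\}.\tag{3}$$

We prove the inequality for $x=\sum_{n=0}^Nu^{*n}a_nu^n$ by induction on $N$. For $N=0$ it follows from (F1), since $\rho$ is injective on $A$. For $N\ge1$, the induction hypothesis applies to
$$uxu^*=\delta(a_0)+\sum_{n=1}^Nu^{*(n-1)}\,p_na_np_n\,u^{n-1}.\tag{4}$$
Also, by (F1),
$$\|\sigma(qa_0)\|=d(a_0,J_\sigma)\le d(a_0,J_\rho)=\|\rho(qa_0)\|.$$
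Now (3) gives $\|\sigma(x)\|\le\|\rho(x)\|$.

*Step 2: all degrees.* Consider the C\*-algebra
$$D=\overline{\{(\rho(x),\hat\sigma(x)):x\in P\}}\ \subseteq\ C^*(\rho)\oplus C(\mathbb T,C^*(\sigma)).$$
By (2), Step 1 and (∗),
$$\Big\|\int\hat\sigma(x)\Big\|=\|\sigma(x_0)\|\le\|\rho(x_0)\|\le\|\rho(x)\|.$$
By continuity, $\|\int f\|\le\|b\|$ for every $(b,f)\in D$.

If $(0,f)\in D$, then $(0,f^*f)\in D$. Thus $\int f^*f=0$, and $f=0$ by (F2). The projection $D\to C^*(\rho)$ is therefore injective, hence isometric by (F1). Consequently
$$\|\sigma(x)\|\le\|\hat\sigma(x)\|\le\|(\rho(x),\hat\sigma(x))\|=\|\rho(x)\|.\qquad\blacksquare$$

**Proof of Theorem 1(a).** Let $\rho_1,\rho_2$ be the corresponding representations of $P$. Theorem 2, applied in both directions, gives $\|\rho_1(x)\|=\|\rho_2(x)\|$. So $\rho_1(x)\mapsto\rho_2(x)$ is a well-defined isometric \*-isomorphism between dense subalgebras, and it extends to their closures. ∎

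The remaining sections prove (b) and (c).

## 4. Existence

**Proof of Theorem 1(b).** Take $A\subseteq B(K)$. Let $\mathcal B$ be the \*-algebra of matrices $(t_{mn})_{m,n\ge0}$ over $A$ with uniformly bounded entries and finitely many nonzero diagonals. It acts on $\ell^2(\mathbb N,K)$. With $e_{mn}$ denoting the matrix units, put
$$\lambda(a)=\sum_{n\ge0}\delta^n(a)e_{nn},\qquad\lambda(u)=\sum_{n\ge0}p_{n+1}e_{n,n+1}.$$
The projections $p_n$ decrease, so these matrices lie in $\lambda(1)\mathcal B\lambda(1)$. They satisfy (1), and hence define a \*-homomorphism $\lambda:P\to\mathcal B$. Moreover, $\lambda(qa)=ae_{00}$.

Let $\mathcal K_J$ be the closure of the finitely supported matrices with entries in $J$. It is an ideal of $\overline{\mathcal B}$. Each of its elements has all entries in $J$ and diagonal entries tending to $0$. Let $\rho:P\to\overline{\mathcal B}/\mathcal K_J$ be induced by $\lambda$. Since $\lambda(qa)=ae_{00}$, we have $J_\rho=J$.

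Suppose $a\in A$ and $\rho(a)=0$. Then $\delta^n(a)\in J$ for all $n\ge0$, and $\delta^n(a)\to0$. But $\delta$ is injective on $J$, hence isometric there. So $\|a\|=\|\delta^n(a)\|\to0$, and $a=0$. Thus $\rho$ has type $J$.

On elements of degree zero, $\hat\rho$ is the constant function given by $\rho$. So $\hat\rho$ also has type $J$, and
$$\|\hat\rho(x_0)\|=\Big\|\int\hat\rho(x)\Big\|\le\|\hat\rho(x)\|.$$
A faithful unital Hilbert space representation of $C^*(\hat\rho)$ now gives the required covariant representation. ∎

## 5. The crossed product

In [KL07, Definition 4.2], $C^*(A,\delta,J)$ is the enveloping C\*-algebra of a matrix algebra $\mathcal M(A)$ modulo a seminorm. We identify both ingredients in our notation and then prove (c).

### The algebra

The space $\mathcal M(A)$ consists of the finitely supported matrices $a=(a_{mn})$ with $a_{mn}\in p_mAp_n$. It has the usual involution and the product
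$$a\star b=a\sum_{j\ge0}\Lambda^j(b)+\sum_{j\ge1}\Lambda^j(a)\,b.$$
Here $\Lambda(t)_{m+1,n+1}=\delta(t_{mn})$, and the zeroth row and column of $\Lambda(t)$ vanish. Note that $\Lambda$ is an endomorphism of $\mathcal B$.

**Lemma 3.** *The map $\Psi(a)=\sum u^{*m}a_{mn}u^n$ is a \*-isomorphism from $(\mathcal M(A),\star)$ onto $P$.*

**Proof.** The map $\Psi$ is linear and \*-preserving, and it is onto by §2. For $c\in p_mAp_n$ we have $\lambda(u^{*m}cu^n)=\sum_{j\ge0}\delta^j(c)e_{m+j,n+j}$. Hence, with sums taken entrywise,
$$\tilde a:=\lambda(\Psi(a))=\sum_{j\ge0}\Lambda^j(a),\qquad \tilde a-\Lambda(\tilde a)=a.$$
So $\Psi$ is bijective, with inverse $(1-\Lambda)\circ\lambda$. Finally,
$$\Psi^{-1}(\Psi(a)\Psi(b))=\tilde a\tilde b-\Lambda(\tilde a)\Lambda(\tilde b)=a\tilde b+\Lambda(\tilde a)b=a\star b.\qquad\blacksquare$$

### The seminorm

Identify $\mathcal M(A)$ with $P$. The seminorm of [KL07] is
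$$|x|_J=\sum_k\|\rho(x_k)\|,$$
where $\rho$ is any representation of type $J$. Such a $\rho$ exists by §4. The choice does not matter, by Step 1 applied to $x_k^*x_k$; that step did not use (∗).

In [KL07] the summands are written out in terms of distances. To confirm that the definitions agree, we derive this explicit form.

Let $a_0,\dots,a_N$, followed by zeros, be the entries along the $k$-th diagonal of $\Psi^{-1}(x)$. Then $a_n\in p_nAp_n$. Put
$$y=\sum_{n=0}^N u^{*n}a_nu^n,\qquad s_n=\sum_{j=0}^n\delta^{n-j}(a_j).$$
For $k\ge0$ we have $x_k=yu^k$ and $y=x_ku^{*k}$. For $k<0$ we have $x_k=u^{*|k|}y$ and $y=u^{|k|}x_k$. In both cases $\|\rho(x_k)\|=\|\rho(y)\|$.

By (4), conjugation by $u$ changes the coefficient list $(a_0,a_1,a_2,\dots)$ to $(\delta(a_0)+a_1,a_2,\dots)$. Applying (3) $N+1$ times, and then (F1), gives
$$\|\rho(x_k)\|=\max\{d(s_0,J),\dots,d(s_N,J),\ d(s_N,\ker\delta)\}.\tag{5}$$

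This is the formula of [KL07, Corollary 3.2] with two misprints corrected. The printed version omits $d(s_0,J)$ and has $a_N$ in place of $s_N$ in the last term. For example, it would give $1$ the norm $0$ when $A=J=\mathbb C$ and $\delta=\mathrm{id}$. The intended seminorm is unambiguous, since that corollary and the proof of [KL07, Proposition 4.1] both identify each summand with $\|\rho(x_k)\|$.

### Proof of Theorem 1(c)

By definition, $C^*(A,\delta,J)$ is the Hausdorff completion of $P$ for
$$\|x\|_J=\sup_\sigma\|\sigma(x)\|,$$
where $\sigma$ runs over the representations satisfying $\|\sigma(\cdot)\|\le|\cdot|_J$.

Let $\rho$ have type $J$. By the triangle inequality it is one of these representations. It therefore extends uniquely to an epimorphism $C^*(A,\delta,J)\to C^*(\rho)$.

Suppose $\rho$ has (∗). For $a\in J$ we have $|qa|_J=0$, so every $\sigma$ in the supremum satisfies $J\subseteq J_\sigma$. Theorem 2 gives $\|x\|_J=\|\rho(x)\|$, so the epimorphism is an isomorphism.

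Conversely, suppose it is an isomorphism. Since $\hat\rho$ also has type $J$, (2) gives
$$\|\rho(x_0)\|\le\|\hat\rho(x)\|\le\|x\|_J=\|\rho(x)\|,$$
which is (∗). ∎

### Gauge action and Fourier coefficients

The other two results of [KL07, §5], Corollary 5.2 and Theorem 5.3, follow in the usual way. Let $\rho$ have type $J$ and property (∗), and put $U=\rho(u)$.

Theorem 2, applied to $\sigma(x)=\hat\rho(x)(z)$, gives endomorphisms $\alpha_z$ of $C^*(\rho)$ that fix $\rho(A)$ and send $U$ to $zU$. They form a circle action, which is continuous by density of $\rho(P)$.

The map $E_k(b)=\int z^{-k}\alpha_z(b)\,dz$ is a contractive projection onto the $k$-th spectral subspace, and $E_k(\rho(x))=\rho(x_k)$. So that subspace is the closure of $\{\rho(x_k):x\in P\}$. Uniqueness of Fourier coefficients and (F2), applied to $z\mapsto\alpha_z(b)$, give
$$b=0\iff E_k(b)=0\text{ for all }k\iff E_0(b^*b)=0.$$
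The coefficient $\mathcal N_k(b)$ of [KL07] is $E_k(b)U^{*k}$ for $k\ge0$ and $U^{|k|}E_k(b)$ for $k<0$. It has the same norm as $E_k(b)$, so the same equivalences hold with $\mathcal N_k$ in place of $E_k$.

## References

[Ex97] R. Exel, *Amenability for Fell bundles*, J. Reine Angew. Math. 492 (1997); arXiv:funct-an/9604009.

[Fr23] A. Frei, *Relative Cuntz–Pimsner algebras: classification of gauge-equivariant representations: a simple and complete picture*, arXiv:2301.03083.

[Kak16] E. T. A. Kakariadis, *A note on the gauge invariant uniqueness theorem for C\*-correspondences*, Israel J. Math. 215 (2016); arXiv:1404.2569.

[Kat04] T. Katsura, *On C\*-algebras associated with C\*-correspondences*, J. Funct. Anal. 217 (2004); arXiv:math/0309088.

[Kat07] T. Katsura, *Ideal structure of C\*-algebras associated with C\*-correspondences*, Pacific J. Math. 230 (2007).

[Kw07] B. K. Kwaśniewski, *Extensions of C\*-dynamical systems to systems with complete transfer operators*, arXiv:math/0703800.

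[KL07] B. K. Kwaśniewski and A. V. Lebedev, *Crossed product by an arbitrary endomorphism*, arXiv:math/0703801.

[KL13] B. K. Kwaśniewski and A. V. Lebedev, *Crossed products by endomorphisms and reduction of relations in relative Cuntz–Pimsner algebras*, J. Funct. Anal. 264 (2013); arXiv:1208.5232.

[LO04] A. V. Lebedev and A. Odzijewicz, *Extensions of C\*-algebras by partial isometries*, Sb. Math. 195 (2004), 951–982; arXiv:math/0209049.

[Ra18] I. Raeburn, *On graded C\*-algebras*, Bull. Aust. Math. Soc. 97 (2018); arXiv:1707.04215.
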